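\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Perfectly balanced bisections of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newenvironment{pf}[1][Proof]
 {\par\noindent\textbf{#1.}\,}{\hfill$\Box$\par\vspace{2mm}}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\textbf{#1}\,}

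\begin{document}
\maketitle

\begin{abstract}
A graph is splittable if its vertices can be divided into two sets of the
same size which span the same number of edges. We study a problem of Caro
and Yuster, which asks how many vertices have to be deleted from an
$n$-vertex graph to make it splittable. They showed that
$\Omega(\log\log n)$ deletions can be necessary, and Bollob\'as,
Kittipassorn, Narayanan and Scott showed that $o(n)$ always suffice. We
prove that the answer is $(\log\log n)^{\Theta(1)}$. We also construct
graphs which require $\Omega(\log\log n\cdot\log\log\log n)$ deletions, so
the lower bound of Caro and Yuster is not of the right order.
\end{abstract}

\section{Introduction}

A bisection of a graph divides its vertices into two parts whose sizes are
as equal as possible. Most extremal questions about bisections ask for an
inequality: many edges should cross, or each part should span few edges
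(see, e.g., \cite{BS,LLS}). A basic way to produce such a bisection is to
group the vertices into pairs and then separate every pair, either greedily
or at random. Lee, Loh and Sudakov \cite{LLS} showed that this procedure
gives sharp results if the pairs are chosen with care, and if the vertices
of large degree are distributed in advance.

The problem changes character when we ask for an equality. A bisection
$A\cup B$ is \emph{perfectly balanced} if $|A|=|B|$ and $e(A)=e(B)$, where
$e(A)$ is the number of edges spanned by $A$. A graph which has such a
bisection is \emph{splittable}. Ben-Eliezer and Krivelevich \cite{BK}
proved that random graphs of even order are splittable with high
probability. On the other hand, the star $K_{1,n-1}$ is not splittable for
$n\ge3$, although deleting at most two vertices makes it so.

Let $z(G)$ be the least number of vertices whose deletion makes $G$
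splittable, and let $z(n)$ be the maximum of $z(G)$ over all $n$-vertex
graphs. Thus $(n-z(n))/2$ is the largest $k$ such that every $n$-vertex
graph has two disjoint induced subgraphs with at least $k$ vertices each,
of the same order and size. Caro and Yuster \cite{CY} raised the problem of
estimating this function. They used a disjoint union of odd cliques of
rapidly growing orders to bound $z(n)$ from below, and proved that
$z(G)=o(n)$ if $G$ has at most $n^{2-\alpha}$ edges, for a fixed
$\alpha>0$. Axenovich, Martin and Ueckerdt \cite{AMU} extended this to
graphs with $o(n^2/\log^2n)$ edges, and showed that $z(G)\le2$ for forests.
Bollob\'as, Kittipassorn, Narayanan and Scott \cite{BKNS} then removed the
restriction on the number of edges, arriving at
\begin{equation}\label{eq:known}
  \Omega(\log\log n)\le z(n)\le o(n)\,.
\end{equation}
They asked for the true rate of growth, and suggested that it is
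$o(n^\varepsilon)$ for every $\varepsilon>0$.

\subsection{Large splittable subgraphs}

Our main result shows that the lower bound in \eqref{eq:known} is correct
up to a constant power.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all sufficiently large
$n$, every $n$-vertex graph can be made splittable by deleting at most
$(\log\log n)^C$ vertices.
\end{theorem}

The proof has parallels with the pairing method of \cite{LLS}. There, one gains from
a \emph{free} vertex, which is adjacent to exactly one member of a pair,
and a shortage of free vertices forces a rigid structure. We replace pairs
by larger signed sets. Deleting a vertex which has different numbers of
neighbors on the two sides of such a set changes the effect of reversing
the set, and a shortage of these vertices now means that the adjacency
matrix is close to a matrix of low rank. As in \cite{LLS}, a few dominant
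vertices are split first, and the resulting gap is paid for by the rest of
the graph. From \cite{BKNS} we borrow the word \emph{gadget}, the idea of
creating useful gadgets by deleting vertices, and the plan of correcting
the imbalance with successively finer families of gadgets. The main
difficulty in our range is that we cannot afford even one deletion for each
dyadic scale of degrees.

\subsection{A new lower bound}

In view of Theorem \ref{thm:upper}, one might guess that unions of cliques
are the worst graphs, up to a constant factor. Our second result shows that
$z(n)$ grows faster than $\log\log n$.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that
$z(n)\ge c\log\log n\cdot\log\log\log n$ for all sufficiently large $n$.
\end{theorem}

\noindent\textbf{Remark.}\, We do not determine the best exponent in
Theorem \ref{thm:upper}. Our parameters are chosen for ease of checking,
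and give $C=10^5$.

\subsection{Notation and organization}

Throughout, $G=(V,E)$ has $n$ vertices, $n$ is sufficiently large, and
$\log$ is to base 2. We set
\[
  L=\lceil\log\log n\rceil\,,\qquad m=L^{100}\,,\qquad \La_i=2^{L^i}\,.
\]
We use without comment that every fixed power of $L$ is less than $\La_1$,
and every fixed power of $\La_i$ is less than $\La_{i+1}$. Let $M$ be the
adjacency matrix of $G$, let $a_v$ be its column at $v$, and let $d=M\one$
be the vector of degrees. The indicator vector of $S\subset V$ is $\one_S$.
For a vector $a$ and a real subspace $U$, we write $\dist(a,U)$ for their
distance in the $\ell_1$ norm.

Section \ref{sec:basic} introduces gadgets and explains how to choose their
signs, and Section \ref{sec:div} deals with divisibility obstructions. We
prove Theorem \ref{thm:upper} for graphs of low rank in Section
\ref{sec:low}, and for all other graphs in Section \ref{sec:general}.
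Section \ref{sec:lower} contains the construction for Theorem
\ref{thm:lower}, and the last section discusses what remains open.

\section{The basic splitting argument}\label{sec:basic}

A \emph{signed set} is a vector $x\in\{-1,0,1\}^V$. Words such as size,
disjoint, contain and cover refer to its support. We write $|x|$ for the
size of the support and $\bar x$ for its indicator vector.

\begin{definition}
A \textbf{gadget} is a nonzero signed set $\gamma$ with
$\gamma\cdot\one=0$. For $Z\subset V$, its \textbf{gap} is
$\gap_Z(\gamma)=\gamma\cdot(d-M\one_Z)$.
\end{definition}

The set $Z$ will consist of the deleted vertices. Note that
\begin{equation}\label{eq:stable}
  |\gap_Z(\gamma)-\gamma\cdot d|\le|\gamma|\,|Z|\,.
\end{equation}
For signed sets $x,y$, put $\ip xy=x\cdot M\bar y$. Suppose that gadgets
$\gamma_i$ partition $V\setminus Z$, and that $\varepsilon_i=\pm1$. The
positive and negative parts $A,B$ of $x=\sum\varepsilon_i\gamma_i$ have
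equal size, and
\begin{equation}\label{eq:imbalance}
  \sum_i\varepsilon_i\gap_Z(\gamma_i)=\ip xx=2e(A)-2e(B)\,.
\end{equation}
So $G-Z$ is splittable as soon as some signed sum of the gaps vanishes.
Gadgets with small gaps come from the pigeonhole principle.

\begin{lemma}\label{lem:pigeon}
Let $1\le k\le2^{\sqrt L}$ be an integer and let $Y>0$. Suppose that
$d=\sum_{i=1}^sc_ib_i+\delta$, where $s\le k$, $c_i\in\mathbb R$ and
$b_i\in\{0,1\}^V$. Then every set of $kL$ vertices on which
$|\delta(v)|\le Y$ contains a gadget $\gamma$ which is orthogonal to all
$b_i$ and has $|\gamma\cdot d|\le2^{-k}Y$.
\end{lemma}

\begin{pf}
For each subset $S$, record $|S|$, the numbers $\one_S\cdot b_i$, and
$\lfloor2^k\one_S\cdot\delta/Y\rfloor$. There are at most
$(kL+1)^{k+1}(2^{k+1}kL+1)<2^{kL}$ records. Hence two different subsets
$S,S'$ have the same record, and we take $\gamma=\one_S-\one_{S'}$.
\end{pf}

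We next observe that greedy splitting can be carried out without disturbing
a congruence.

\begin{lemma}\label{lem:greedy}
Let $g\ge1$, $\sigma$ and $\alpha_1,\alpha_2,\ldots,\alpha_s$ be integers,
with all $|\alpha_i|\le F$. There are signs $\varepsilon_i$ such that
$\sum\varepsilon_i\alpha_i\equiv\sum\alpha_i\pmod{2g}$ and
\[
  \Big|\sigma+\sum\varepsilon_i\alpha_i\Big|
  \le\max\Big\{|\sigma|-\sum|\alpha_i|,\,0\Big\}+4gF\,.
\]
\end{lemma}

\begin{pf}
Any $g$ integers have a nonempty subfamily whose sum is divisible by $g$.
Treating the nonnegative and the negative terms separately, we can
therefore place all but at most $2g$ terms into bundles of at most $g$
terms of the same sign, each with sum divisible by $g$. Add the leftover
terms to $\sigma$. Then add the bundles one by one, reversing a bundle if
its sum has the sign of the running total. Reversals do not affect the
residue modulo $2g$. If the running total ever enters $[-gF,gF]$, it stays
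there. Otherwise its final absolute value is at most
$(|\sigma|+2gF)-(\sum|\alpha_i|-2gF)$.
\end{pf}

\begin{corollary}\label{cor:finish}
Let $g,F$ be positive integers. Suppose that integers $\alpha_i$ satisfy
$|\alpha_i|\le F$ and $\sum\alpha_i\equiv0\pmod{2g}$, and that at least
$4F$ of them equal $\pm g$. Then $\sum\varepsilon_i\alpha_i=0$ for some
signs $\varepsilon_i$.
\end{corollary}

\begin{pf}
Set aside $4F$ terms equal to $\pm g$. Their signed sums are exactly the
multiples of $2g$ in $[-4gF,4gF]$. By Lemma \ref{lem:greedy}, the other
terms have a signed sum in this set.
\end{pf}

The last lemma of this section passes from one modulus to another.

\begin{lemma}\label{lem:residue}
Let $q,g$ be positive integers, and let integers $\alpha_i$ have sum
divisible by $2q$. Suppose that there are $g$ disjoint subfamilies of the
$\alpha_i$, each generating a subgroup of $\mathbb Z_g$ which contains $q$.
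Then we can make the sum divisible by $2g$ by changing signs within these
subfamilies.
\end{lemma}

\begin{pf}
Let $S_j\subset\mathbb Z_g$ be the set of subset sums of the union of the
first $j$ subfamilies. Since $\{0\}=S_0\subset\cdots\subset S_g$, we have
$S_{j-1}=S_j$ for some $j$. This set is closed under adding any member of
the $j$-th subfamily, so it contains every multiple of $q$. Reverse the
terms of a subset whose sum is congruent to $\frac12\sum\alpha_i$ modulo
$g$.
\end{pf}

\section{Divisibility}\label{sec:div}

The lemmas above need a congruence to start from. In this section we show
that a congruence can always be arranged at small cost, and that its
modulus can be matched to the greatest common divisor of the gaps.

\subsection{Null families}

\begin{definition}
A family of disjoint signed sets is \textbf{$Q$-null} if
$\ip xy\equiv0\pmod Q$ for all $x,y$ in the family, including $x=y$.
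\end{definition}

The sum $x$ of any subfamily then has $\ip xx\equiv0\pmod Q$, so each
member may be kept or deleted independently of the others. We use a theorem
of van Emde Boas and Kruyswijk (see \cite[Theorem 1.1]{AGP}): in a finite
abelian group $\Gamma$ of exponent $Q$, every sequence of at least
$Q(1+\ln(|\Gamma|/Q))$ elements has a nonempty subsequence with sum zero.
The way we apply it is modelled on Brauer's diagonalization of forms
\cite{Br}.

\begin{lemma}\label{lem:null}
Let $Q\ge2$, let $\cN$ be a $Q$-null family with $s$ members, and let $\cG$
be a family of gadgets, disjoint from each other and from the members of
$\cN$. There is a signed sum $y$ of all but fewer than
$R=16(s+2)Q\log^3Q$ members of $\cG$ such that $\cN\cup\{y\}$ is $Q$-null.
\end{lemma}

\begin{pf}
Among the signed sums $y$ of subfamilies of $\cG$ for which $\cN\cup\{y\}$
is $Q$-null, choose one with the most terms. (The empty sum qualifies.)
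Suppose that at least $R$ gadgets are unused, and let
$\ell=\lfloor\log Q\rfloor+1$. We successively find disjoint nonempty sums
$y_1,\ldots,y_\ell$ of unused gadgets with
$\ip x{y_i}\equiv\ip{y_i}x\equiv0\pmod Q$ for all
$x\in\cN\cup\{y,y_1,\ldots,y_{i-1}\}$. For each $i$ these are at most
$2(s+\ell)$ congruences, all additive over disjoint gadgets. By the quoted
theorem, $y_i$ can be found among any $2(s+\ell)Q\ell$ gadgets. As
$2(s+\ell)Q\ell^2\le R$, we do not run out.

Since $2^\ell>Q$, two subsets of the numbers $\ip{y_i}{y_i}$ have the same
sum modulo $Q$. So $\sum\varepsilon_i\ip{y_i}{y_i}\equiv0$ for some
$\varepsilon_i\in\{-1,0,1\}$, not all zero. Then $y+\sum\varepsilon_iy_i$
contradicts the choice of $y$.
\end{pf}

\subsection{Controlling the greatest common divisor}

Fix $V_0\subset V$. We call $P\subset V_0$ \emph{$T$-independent} if, for
every set $S$ of at most $T$ vertices, the vectors $a_v$ with $v\in P$ are
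linearly independent when restricted to $V_0\setminus S$. If $P$ is a
maximal $T$-independent set, then for each $v\in V_0$ there is a set $S_v$
of at most $T$ vertices such that
\begin{equation}\label{eq:maximal}
  a_v\text{ agrees on }V_0\setminus S_v
  \text{ with a vector in }\operatorname{span}\{a_u:u\in P\}\,.
\end{equation}

\begin{proposition}\label{prop:teams}
Let $L\le K\le m$ and $T\ge K^{60}$ be integers. Suppose that certain
gadgets of size at most $K$ are called \emph{light}, and that every $K$
vertices of $V_0$ contain a light gadget. Let $P\subset V_0$ be
$T$-independent, with $|P|=K^{14}$. Then there are a positive integer
$q\le K^{32/3}$ and at least $T/K^{25}$ sets of light gadgets, called
\emph{teams}, with the following properties.
\begin{description}
\item[(i)] The gadgets of all the teams are pairwise disjoint, lie in
$V_0\setminus P$, and cover at most $T$ vertices.
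\item[(ii)] Let $\cN$ be a $2q$-null family of at most $K$ signed sets
avoiding $P$. There is a signed sum $y$ of disjoint light gadgets in $P$
such that $\cN\cup\{y\}$ is $2q$-null and at least half of the teams are
\emph{good}. Here a team is good if, for every $\cN'\subset\cN$, the
greatest common divisor of $\gap_Z(\gamma)$ over its gadgets divides $q$,
where $Z$ is the set of vertices not covered by $\cN'\cup\{y\}$.
\end{description}
\end{proposition}

\noindent\textbf{Remark.}\, For $Q=2q$ and $s\le K$, Lemma \ref{lem:null}
has $R=O(K^{35/3}\log^3K)$, so it omits fewer than $K^{12}$ gadgets.

\vspace{2mm}

\begin{pf}
Let $h=K^{13}$ and $\nu=K^{12}$. Choose disjoint light gadgets
$\pi_1,\ldots,\pi_h$ in $P$. Whenever $|S|\le T$, the vectors $M\bar\pi_j$
are independent on $V_0\setminus S$, and hence on some $h$ vertices of that
set. Take disjoint light gadgets $\gamma_1,\ldots,\gamma_\nu$ among these
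$h$ vertices, and call them a team. The $\nu\times h$ matrix
$D=(\ip{\gamma_i}{\pi_j})$ has rank $\nu$, and its entries have absolute
value at most $K^2$. Letting $S$ consist of $P$ and the vertices already
used, we construct $\lfloor T/(2h)\rfloor$ teams satisfying (i).

Let $s_1\mid s_2\mid\cdots\mid s_\nu$ be the invariant factors in the Smith
normal form of $D$. Their product divides every $\nu\times\nu$ minor, so it
is at most $(K^2\sqrt\nu)^\nu=K^{8\nu}$ by Hadamard's inequality. Hence
$s_{\lceil\nu/4\rceil}\le K^{32/3}$. We keep at least $T/K^{25}$ teams for
which this factor has the same value $q$.

To prove (ii), call $J\subset[h]$ \emph{admissible} if some signed sum $y$
of the $\pi_j$ with $j\in J$ makes $\cN\cup\{y\}$ a $2q$-null family. By
Lemma \ref{lem:null}, every subset of $[h]$ becomes admissible after fewer
than $R$ suitable elements are removed. So there are at least
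$2^h(h+1)^{-R}=2^{h-o(\nu)}$ admissible sets.

Now fix a team and a subfamily $\cN'$. As a function of $J$, the vector of
gaps of the team is $c+D\one_J$ for a fixed integer vector $c$. Altogether
its entries take at most $\nu(2hK^2+1)\le K^{28}$ values, each of absolute
value at most $Kn$. List the prime 2 and all prime factors of the nonzero
values. Since $\log(Kn)\le2^{L+1}$, the list has at most $2^{2K}$ primes.
If the greatest common divisor of the gaps does not divide $q$, then for
some listed prime $p$,
\begin{equation}\label{eq:badprime}
  c+D\one_J\equiv0\pmod{p^{e+1}}\,,
\end{equation}
where $p^e$ is the largest power of $p$ dividing $q$.

Write $D=D_1\Sigma D_2$, with $D_1,D_2$ unimodular and $\Sigma$ in Smith
normal form. None of $s_1,\ldots,s_{\lceil\nu/4\rceil}$ is divisible by
$p^{e+1}$. Thus if $J$ and $J'$ both satisfy \eqref{eq:badprime}, the first
$\lceil\nu/4\rceil$ coordinates of $D_2(\one_J-\one_{J'})$ are divisible by
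$p$. The solutions therefore lie in an affine subspace of $\mathbb F_p^h$
of dimension at most $h-\nu/4$. A point of such a subspace is determined by
a fixed set of at most $h-\nu/4$ coordinates, so there are at most
$2^{h-\nu/4}$ solutions $J$.

Summing over $p$ and $\cN'$, a given team fails to be good for at most
$2^{h+3K-\nu/4}$ sets $J$. This is less than half the number of admissible
sets. By averaging, some admissible set makes at least half of the teams
good.
\end{pf}

\section{Graphs of low rank}\label{sec:low}

A \emph{$k$-space} is a subspace of $\mathbb R^V$ spanned by at most $k$
vectors with entries in $\{0,1,\ldots,m\}$. We say that $G$ has \emph{low
rank} if there is an $L^{90}$-space $U$ with $\dist(a_v,U)\le\La_{90}$ for
all but at most $2m$ vertices $v$. For these graphs all gaps can be kept
small, so they show how our tools fit together in the simplest setting.

\begin{proposition}\label{prop:low}
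If $G$ has low rank, then $z(G)\le L^{96000}$.
\end{proposition}

\subsection{From neighborhoods to degrees}

We first convert an approximation of the columns of $M$ into an
approximation of $d$, of the form required by Lemma \ref{lem:pigeon}.

\begin{definition}
A \textbf{$W$-chart} on $V_0\subset V$ consists of a partition of $V_0$
into at most $W$ \textbf{types}, some of which, $\tau_1,\ldots,\tau_s$, are
called \textbf{basic}, and vectors $u_1,\ldots,u_s\in\mathbb R^{V_0}$ which
are constant on each type and satisfy the following.
\begin{description}
\item[(i)] The vector $u_i$ is $1$ on $\tau_i$. It is $0$ on the other
basic types, and on every type with more vertices than $\tau_i$.
\item[(ii)] We have $\sum_i|u_i(v)|\le W$ for all $v\in V_0$.
\end{description}
\end{definition}

Given a chart and any $v\in V$, let $b_i(v)\in\{0,1\}$ be a most frequent
value of $a_v$ on $\tau_i$. Define the \emph{residual}
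$r_v=a_v|_{V_0}-\sum_ib_i(v)u_i$. Summing its coordinates, and putting
$c_i=\one\cdot u_i$, we obtain
\begin{equation}\label{eq:chart}
  d=\sum_ic_ib_i+\delta\,,\qquad\text{where}\quad
  |\delta(v)-\one\cdot r_v|\le|V\setminus V_0|\,.
\end{equation}

\begin{lemma}\label{lem:chart}
In a $W$-chart,
$\|r_v\|_1\le3W^2\dist(a_v|_{V_0},\operatorname{span}\{u_1,\ldots,u_s\})$.
\end{lemma}

\begin{pf}
Let $\Delta$ be the distance, attained by $\sum\lambda_iu_i$. Looking only
at the basic types gives $\sum_i|\lambda_i-b_i(v)|\,|\tau_i|\le2\Delta$.
Also, (i) and (ii) give $\|u_i\|_1\le W^2|\tau_i|$. Hence
$\|r_v\|_1\le\Delta+2W^2\Delta$.
\end{pf}

\begin{corollary}\label{cor:degrees}
Let $U$ be a $k$-space, where $1\le k\le m$. There are at most $k$ vectors
$b_i\in\{0,1\}^V$ and real numbers $c_i$ such that for every $v\in V$,
\[
  \Big|d(v)-\sum_ic_ib_i(v)\Big|\le2^{O(k\log L)}\dist(a_v,U)\,.
\]
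\end{corollary}

\begin{pf}
Write the spanning vectors as the columns of a matrix, and give two
vertices the same type if their rows are equal. There are at most $(m+1)^k$
types. Go through them from largest to smallest, declaring a type basic if
its row is not in the span of the earlier rows. Let $u_i(v)$ be the
coefficient of the $i$-th basic row in the row of $v$. The $u_i$ form a
basis of $U$, and their entries have absolute value at most $k!\,m^k$ by
Cramer's rule. We thus have a $2^{O(k\log L)}$-chart on $V$, and the result
follows from \eqref{eq:chart} and Lemma \ref{lem:chart}.
\end{pf}

\subsection{Gadgets which rarely interact}

The following lemma covers the situation in which Proposition
\ref{prop:teams} is unavailable.

\begin{lemma}\label{lem:sparse}
Let $H$ be a large integer. Suppose that gadgets $\gamma_i$ of size at most
$H$ partition $V\setminus Z_0$, where $|Z_0|\le H$, and that
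$\gamma_i\cdot d=0$ for all $i$. If each vertex $v$ has
$\gamma_i\cdot a_v\ne0$ for at most $H$ indices $i$, then
$z(G)\le H^{16}$.
\end{lemma}

\begin{pf}
Say that a set $S$ \emph{tilts} $\gamma_i$ if $\gamma_i\cdot M\one_S\ne0$.
Each gadget tilts at most $H^2$ gadgets, and its deletion changes each gap
by at most $H^2$. The same holds for $Z_0$. Let $I_0$ be the set of $i$ for
which $\gamma_i$ is tilted by some other gadget $\gamma_{f(i)}$. If
$|I_0|\le H^{14}$, delete the gadgets indexed by $I_0$, the set $Z_0$, and
the gadgets tilted by $Z_0$. All remaining gaps are zero, and we are done.

Otherwise, join distinct $i,i'\in I_0$ if $i'=f(i)$ or if $\gamma_{f(i)}$
tilts $\gamma_{i'}$. This graph has at most $H^2|I_0|$ edges, so it has an
independent set of size at least $|I_0|/(2H^2+1)$. Inside that set choose
$I$ of size $H^9$ on which $|\ip{\gamma_i}{\gamma_{f(i)}}|$ has a constant
value $g$, where $1\le g\le H^2$. Delete $\gamma_{f(i)}$ for all $i\in I$.
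By independence, every $\gamma_i$ with $i\in I$ survives and now has gap
$\pm g$.

In a second round, delete $Z_0$ and the at most $H^5$ gadgets which are
tilted by more than $H^6$ gadgets of the first round. Apply Lemma
\ref{lem:null} to the remaining gadgets, with $\cN=\emptyset$ and $Q=2g$,
and also delete the at most $H^3$ gadgets which it omits. The second round
removes at most $2H^5$ sets. So all gaps now have absolute value at most
$F=2H^8$, and at least $H^9-2H^5(H^2+1)\ge4F$ surviving gadgets have gap
$\pm g$. By \eqref{eq:imbalance}, some signed sum of the gaps is divisible
by $2g$, and Corollary \ref{cor:finish} completes the proof.
\end{pf}

\subsection{Proof of Proposition \ref{prop:low}}

Let $V_0$ be the set of $v$ with $\dist(a_v,U)\le\La_{90}$. Corollary
\ref{cor:degrees} gives at most $L^{90}$ vectors $b_i$ with
$|d-\sum c_ib_i|\le\La_{91}$ on $V_0$. Put $K=L^{100}$ and $T=K^{60}$, and
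call a gadget $\gamma$ light if $|\gamma|\le K$ and $\gamma\cdot d=0$.
Since $\gamma\cdot d$ is an integer, Lemma \ref{lem:pigeon} with $k=L^{99}$
shows that every $K$ vertices of $V_0$ contain a light gadget.

\step{Case 1: There is a $T$-independent set $P$ of size $K^{14}$.}
Take $q$ and the teams from Proposition \ref{prop:teams}, and extend their
gadgets to a maximal family of disjoint light gadgets in $V_0\setminus P$.
Apply Lemma \ref{lem:null} to this family with $Q=2q$ to get a signed sum
$x$, and then Proposition \ref{prop:teams}(ii) to $\cN=\{x\}$ to get $y$.
The set $Z$ of vertices outside $x+y$ has size at most
$2m+K^{14}+K^{13}+K\le2K^{14}$. So $V\setminus Z$ is partitioned into
gadgets whose gaps have absolute value at most $F=2K^{15}$, and some signed
sum of these gaps is divisible by $2q$.

At least $K^{35}/2-K^{12}\ge4F^2$ good teams are contained in $x$, and each
has a nonzero gap. Hence, for some $1\le g\le F$, at least $4F$ gaps equal
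$\pm g$. Using $g$ good teams in Lemma \ref{lem:residue}, we obtain a
signed sum divisible by $2g$. By Corollary \ref{cor:finish}, $G-Z$ is
splittable.

\step{Case 2: There is no such set.}
Let $P$ be a maximal $T$-independent set. Add the vectors $a_u$ with
$u\in P\cup(V\setminus V_0)$ to the list of $b_i$, with coefficients
$c_i=0$. By Lemma \ref{lem:pigeon} with $k=2K^{14}$, all but at most
$K^{15}$ vertices of $V_0$ can be partitioned into gadgets of size at most
$K^{15}$ which are orthogonal to $d$ and to all these $a_u$. By
\eqref{eq:maximal}, such a gadget can have $\gamma\cdot a_v\ne0$ only if
$v\in V_0$ and $\gamma$ meets $S_v$. Thus Lemma \ref{lem:sparse} applies
with $H=T$, and $z(G)\le T^{16}=L^{96000}$. \hfill$\Box$

\section{The general case}\label{sec:general}

Together with Proposition \ref{prop:low}, the following result proves
Theorem \ref{thm:upper}.

\begin{proposition}\label{prop:high}
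If $G$ does not have low rank, then $z(G)\le3m$.
\end{proposition}

\noindent\textbf{Proof.}\, The gaps can now be as large as a power of $n$,
and we need gadgets which absorb an imbalance of this magnitude. We find a
scale $X$ at which $O(L)$ extra dimensions barely improve the approximation
of the columns of $M$. At this scale we build a null family of small
gadgets $\beta_0,\ldots,\beta_t$, called \emph{switches}, each of which may
be kept or deleted. One switch creates many small nonzero gaps, whose total
is nearly $X$. Another $4L$ switches reduce the greatest common divisor of
the available gaps until the teams can deal with it. Finally, $\beta_0$
handles the possibility that a few vertices dominate all others, as in a
union of stars of very different sizes. The proofs of four lemmas are
postponed to the end of the section.

\step{Step 1: Choosing the scale.}
Let $t=4L+200$. For $j\ge1$, let $X_j$ be the minimum, over all
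$j(t+1)$-spaces $U$, of the $m$-th largest of the $n$ numbers
$\dist(a_v,U)$. Then $n\ge X_1\ge X_2\ge\cdots$, and $X_{100L+1}>\La_{90}$
because $G$ does not have low rank. As $0.99^{100L}\log n<1$, there is
$j_0\le100L$ for which $N=X_{j_0}$ and $X=X_{j_0+1}$ satisfy
\[
  N^{0.99}\le X\le N\,,\qquad X>\La_{90}\,.
\]
In particular $\La_8=N^{o(1)}$. Apply Corollary \ref{cor:degrees} to the
two optimal spaces. We obtain a set $V_0$ with $|V\setminus V_0|\le2m$, at
most $j_0(t+1)$ vectors $b_i'\in\{0,1\}^V$, and $O(L^2)$ vectors
$b_i''\in\{0,1\}^V$, such that on $V_0$,
\begin{equation}\label{eq:two}
  \Big|d-\sum c_i'b_i'\Big|\le2^{O(L^2\log L)}N
  \quad\text{and}\quad
  \Big|d-\sum c_i''b_i''\Big|\le\La_3X\,.
\end{equation}

Put $K=L^6$ and $T=\La_4$, and call a gadget $\gamma$ light if
$|\gamma|\le K$ and $|\gamma\cdot d|\le X/\La_4$. By \eqref{eq:two} and
Lemma \ref{lem:pigeon} with $k=L^5$, every $K$ vertices of $V_0$ contain a
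light gadget. Moreover, there is a $T$-independent set $P\subset V_0$ of
size $K^{14}=L^{84}$. Indeed, suppose that a maximal one is smaller. By
Cramer's rule, the linear combination in \eqref{eq:maximal} has
coefficients of absolute value at most $|P|!$. Every $a_v$ with $v\in V_0$
is then within distance $(T+2m)(1+|P|\cdot|P|!)\le\La_{90}$ of
$\operatorname{span}\{a_u:u\in P\}$, so $G$ has low rank.

Fix $q$ and the teams given by Proposition \ref{prop:teams}. From now on,
Lemma \ref{lem:null} is always applied with $Q=2q$ and $s\le K$, so it
omits fewer than $L^{72}$ gadgets.

\step{Step 2: The dominant vertices.}
Consider a chart in which every type $\tau$ is given a positive integer
$p_\tau$ such that all $p_\tau u_i(\tau)$ are integers. An \emph{exchange
for $\tau$} is a signed set consisting of $p_\tau$ vertices of $\tau$ with
positive sign and, for each $i$, another $p_\tau|u_i(\tau)|$ vertices of
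$\tau_i$ with sign opposite to that of $u_i(\tau)$. We also count two
vertices of the same type, with opposite signs, as an exchange. Every
exchange is orthogonal to all $u_i$.

\begin{lemma}\label{lem:exchange}
There are a $\La_5$-chart on $V_0$ with at most $L^3$ basic types, and
integers $p_\tau$ as above with $p_\tau(1+\sum_i|u_i(\tau)|)\le\La_5$, such
that every exchange $\gamma$ is a gadget with $|\gamma|\le\La_5$ and
$|\gamma\cdot d|\le X/\La_4$.
\end{lemma}

Let $r_v$, $b_i$ and $\delta$ refer to this chart. Let $V^*$ consist of the
$L^{90}$ vertices of $V\setminus P$ with the largest values of $\|r_v\|_1$,
and let $Y_0$ be the least of these values. Put $Y=\max\{Y_0,\La_7X\}$, and
call $G$ \emph{steep} if $Y=Y_0$.

\begin{lemma}\label{lem:top}
If $G$ is steep, then $V^*$ contains a gadget $\beta_0$ with
$\ip{\beta_0}{\beta_0}\equiv0\pmod{2q}$ and with the following property.
For every set $S_0$ of at most $X$ vertices, there is a family $\cD$ of
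disjoint exchanges avoiding $S_0$ such that
\[
  \sum_{\gamma\in\cD}|\gamma\cdot M\bar\beta_0|
  \ge|\beta_0\cdot d|+Y/\La_6\,.
\]
\end{lemma}

\noindent If $G$ is not steep, we set $\beta_0=0$.

\step{Step 3: The other switches.}
Write $w_i=M\bar\beta_i$, so that deleting $\beta_i$ decreases the gap of
$\gamma$ by $\gamma\cdot w_i$. We want these vectors to be robustly
independent. The next lemma prevents cancellation among the columns which
form one of them.

\begin{lemma}\label{lem:cone}
Suppose that each of $k$ vectors has distance at least $\Delta$ from a
subspace $U$. Then we can select at least $k/4$ of them so that the sum of
every nonempty set of selected vectors has distance at least $\Delta/k$
from $U$.
\end{lemma}

For $i=1,\ldots,t$ in turn, let $U_i$ be spanned by $\one$, the vectors
$b'$ from \eqref{eq:two}, and $w_0,\ldots,w_{i-1}$. We choose a gadget
$\beta_i$ avoiding $P\cup V^*$ such that $\{\beta_0,\ldots,\beta_i\}$ is
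$2q$-null and
\begin{equation}\label{eq:switch}
  |\beta_i|\le L^{82}\,,\qquad|\beta_i\cdot d|\le Y/\La_8\,,\qquad
  \dist(w_i,U_i)\ge X/m\,.
\end{equation}
To do so, note that $U_i$ is a $(j_0+1)(t+1)$-space, so there are $m$
vertices with $\dist(a_v,U_i)\ge X$. At least half of them avoid $P$, $V^*$
and the earlier switches, and Lemma \ref{lem:cone} selects at least $m/8$
of those. The selected vertices have $|\delta(v)|\le Y+2m\le2Y$ by
\eqref{eq:chart}. By Lemma \ref{lem:pigeon} with $k=L^9$, they contain
$L^{72}$ disjoint gadgets $\gamma$ with $|\gamma|\le L^{10}$ and
$|\gamma\cdot d|\le2Y/\La_9$. Lemma \ref{lem:null} gives a nonempty signed
sum $\beta_i$ of some of these, and it satisfies \eqref{eq:switch}.

Let $V'$ be obtained from $V_0$ by removing $P$, $V^*$, the switches and
the teams. Then $|V\setminus V'|\le2\La_4$. The switches
$\beta_1,\ldots,\beta_t$ will act on the following gadgets.

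\begin{lemma}\label{lem:fine}
There are families $\cC,\cB_1,\ldots,\cB_{2L}$ of gadgets in $V'$, all
pairwise disjoint and covering at most $X/2$ vertices, with the following
properties.
\begin{description}
\item[(i)] Each $\gamma\in\cC$ has $|\gamma|\le N^{0.011}$ and
$\gamma\cdot d=0$, and $\gamma\cdot w_i=0$ unless $1\le i\le200$. For some
$1\le i_0\le200$ we have
$\sum_{\gamma\in\cC}|\gamma\cdot w_{i_0}|\ge X/(2\La_3)$.
\item[(ii)] Each $\cB_j$ has at least $N^{0.17}$ members. They satisfy
$|\gamma|\le N^{0.31}$ and $|\gamma\cdot d|\le3N^{0.8}$, and
$\gamma\cdot w_i=0$ unless $i\in\{199+2j,200+2j\}$. The two remaining
products $\gamma\cdot w_i$ do not depend on $\gamma\in\cB_j$, and their
greatest common divisor lies between $1$ and $\La_3^2$.
\end{description}
\end{lemma}

\step{Step 4: Covering the graph.}
If $G$ is steep, take $\cD$ from Lemma \ref{lem:top}, with $S_0$ consisting
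of $V\setminus V'$ and the vertices covered in Lemma \ref{lem:fine}.
Otherwise let $\cD=\emptyset$. Apply Lemma \ref{lem:null} to
$\cC\cup\cD\cup\bigcup_j\cB_j$, adding a signed sum $x_1$ to the null
family of switches. Remove the omitted gadgets from their families.

Next consider the vertices of $V_0$ outside $P$, $V^*$, the switches and
$x_1$. (They include the vertices of the gadgets just omitted.) Take the
gadgets of all teams contained in this set, and extend them to a maximal
family of disjoint light gadgets in the set. Lemma \ref{lem:null} adds a
signed sum $x_2$ of almost all of them to our null family. Finally, apply
Proposition \ref{prop:teams}(ii) to $\{\beta_0,\ldots,\beta_t,x_1,x_2\}$ to
get $y$. At least $T/(2K^{25})-m\ge2\La_3^2$ good teams are contained in
$x_2$.

We will keep $x_1$, $x_2$, $y$ and some of the switches, and let $Z$
consist of all other vertices. Whichever switches are kept,
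\[
  |Z|\le2m+|P|+|V^*|+tL^{82}+L^{72}K+K\le3m\,.
\]
The kept nonzero switches and the gadgets forming $x_1,x_2,y$ partition
$V\setminus Z$. By \eqref{eq:imbalance}, some signed sum of their gaps is
divisible by $2q$.

\step{Step 5: Setting the switches.}
The gaps in $\cC$ have absolute value at most $N^{0.02}$ by
\eqref{eq:stable}, and the only switches which affect them are
$\beta_1,\ldots,\beta_{200}$. Keep all of these except possibly
$\beta_{i_0}$. After the omissions in Step 4 we still have
$\sum_{\cC}|\gamma\cdot w_{i_0}|\ge X/(3\La_3)$. By the triangle
inequality, either keeping or deleting $\beta_{i_0}$ gives
$\sum_{\cC}|\gap_Z(\gamma)|\ge X/(6\La_3)\ge N^{0.98}$, and we make this
choice. Then at least $N^{0.96}$ of these gaps are nonzero. So for some
$1\le g\le N^{0.02}$ there is a family $\cA\subset\cC$ of
$\lceil N^{0.9}\rceil$ gadgets with gap $\pm g$, and
\begin{equation}\label{eq:Crange}
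  \sum_{\gamma\in\cC\setminus\cA}|\gap_Z(\gamma)|\ge X/(7\La_3)\,.
\end{equation}

The gaps in $\cB_j$ have absolute value at most $4N^{0.8}$, and only two
switches affect them. Select $g$ members of $\cB_j$ whose gaps, with both
switches kept, are congruent modulo $g$ to the same integer $e$. We may
keep both switches or delete either one. These three options replace $e$ by
three integers $e^{(1)},e^{(2)},e^{(3)}$, whose greatest common divisor $e^*$
satisfies $1\le e^*\le\La_3^2$ by Lemma \ref{lem:fine}(ii). For any positive
integer $f$, comparing powers of each prime shows that
$\prod_i\gcd(f,e^{(i)})$ divides $f^2e^*$. Starting with $g_0=g$, we can
therefore choose an option $e_j$ for each $j=1,\ldots,2L$ such that
$g_j=\gcd(g_{j-1},e_j)$ satisfies
\[
  g_j/\La_3^2\le(g_{j-1}/\La_3^2)^{2/3}\,.
\]
Since $(2/3)^{2L}\log n\le1$, the final value
$g'=\gcd(g,e_1,\ldots,e_{2L})$ is at most $2\La_3^2$. Let $\cB$ be the
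family of all $2Lg$ selected gadgets.

It remains to set $\beta_0$, which affects neither $\cC$ nor any $\cB_j$.
Suppose that $G$ is steep. Let $\alpha_0=\gap_Z(\beta_0)$ if $\beta_0$ is
kept, and $\alpha_0=0$ if it is deleted. The omissions in Step 4 reduced the
sum in Lemma \ref{lem:top} by at most $L^{72}m\La_5$, and
$|\alpha_0|\le|\beta_0\cdot d|+3m^2$. Both error terms are $o(Y/\La_6)$.
The two possible values of $\sum_{\cD}|\gap_Z(\gamma)|$ add up to at least
$\sum_{\cD}|\gamma\cdot w_0|$, so one of the two choices gives
\begin{equation}\label{eq:Drange}
  \sum_{\gamma\in\cD}|\gap_Z(\gamma)|\ge|\alpha_0|+Y/(3\La_6)\,.
\end{equation}
We make this choice. If $G$ is not steep, put $\alpha_0=0$. The set $Z$ is
now fixed.

\step{Step 6: Choosing the signs.}
Start with signs for which the sum of all gaps is divisible by $2q$. Using
$g'$ good teams in Lemma \ref{lem:residue}, make it divisible by $2g'$. We
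now form a running total $\sigma$, beginning with $\alpha_0$ taken with its
current sign. We add the other gadgets in batches, changing the signs in
each batch by Lemma \ref{lem:greedy} with modulus $2g'$.

The first batch consists of all gadgets outside
$\{\beta_0\}\cup\cB\cup\cC\cup\cD$. These are light gadgets, switches, and
unselected members of the $\cB_j$. By \eqref{eq:stable} and
\eqref{eq:switch}, their gaps have absolute value at most
$F=2X/\La_4+Y/\La_8$. After this batch, $|\sigma|\le|\alpha_0|+4g'F$. If
$G$ is not steep, then $F\le3X/\La_4$. If $G$ is steep, then
$4g'F\le Y/(3\La_6)$, and we add $\cD$ as a second batch, using
\eqref{eq:Drange} and the bound $2X/\La_4$ on its gaps. In both cases we
reach
\[
  |\sigma|\le12g'X/\La_4\le X/(7\La_3)\,.
\]
Now add the batch $\cC\setminus\cA$. By \eqref{eq:Crange}, this leaves
$|\sigma|\le4g'N^{0.02}$.

Only $\cA$ and $\cB$ remain, and the sum of all gaps is still divisible by
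$2g'$. Divide $\cB$ into $g$ subfamilies, each with one member from every
$\cB_j$. The gaps of each subfamily generate a subgroup of $\mathbb Z_g$
containing $g'$. By Lemma \ref{lem:residue}, we can change signs in $\cB$
so that the sum of all gaps is divisible by $2g$. After adding $\cB$ to the
running total, we have
\[
  \sigma\equiv g|\cA|\pmod{2g}\,,\qquad
  |\sigma|\le4g'N^{0.02}+8LgN^{0.8}\le g|\cA|\,.
\]
Every gap in $\cA$ is $\pm g$, so some choice of signs on $\cA$ cancels
$\sigma$ exactly. Thus $G-Z$ is splittable, and it only remains to prove
the four lemmas. \hfill$\Box$

\subsection{Constructing the exchanges}

\begin{pf}[Proof of Lemma \ref{lem:exchange}]
Let $\delta''=d-\sum c_i''b_i''$, and cut $[-\La_3X,\La_3X]$ into intervals
of length $X/\La_4^5$. Give two vertices of $V_0$ the same type if they
agree on all $b_i''$ and their values of $\delta''$ lie in the same
interval. There are at most $\La_5$ types. For each type $\tau$, let
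$\delta''(\tau)$ be the value at one of its vertices.

Order the types from largest to smallest, and declare a type basic if its
row $(1,b_1'',b_2'',\ldots)$ is not in the span of the earlier rows. For
every other type $\tau$, Cramer's rule gives an integer linear relation
$\xi_\tau$ among the rows, which we view as a vector indexed by types. It
is positive at $\tau$, is otherwise supported on earlier basic types, and
has $\|\xi_\tau\|_1\le\La_3$. Put
$\alpha_\tau=\sum_{\tau'}\xi_\tau(\tau')\delta''(\tau')$, so that
$|\alpha_\tau|\le\La_3^2X$.

We would like to have $|\alpha_\tau|\le\eta$ for all non-basic $\tau$,
where $\eta=X/(2\La_4)$. If this fails, let $\tau^*$ be the first type for
which it fails, and declare $\tau^*$ basic as well. For each later
non-basic type $\tau$, Dirichlet's approximation theorem gives integers
$k,k^*$ with
\[
  1\le k\le2\La_3^2\La_4\,,\qquad|k\alpha_\tau+k^*\alpha_{\tau^*}|\le\eta\,.
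\]
As $|\alpha_{\tau^*}|>\eta$, we have $|k^*|\le5\La_3^4\La_4^2$. Replace
$\xi_\tau$ by $k\xi_\tau+k^*\xi_{\tau^*}$. Now every non-basic type has
$|\alpha_\tau|\le\eta$ and $\|\xi_\tau\|_1\le\La_4^3$, and $\xi_\tau$ is
still positive at $\tau$ and otherwise supported on earlier basic types.

For non-basic $\tau$, set $p_\tau=\xi_\tau(\tau)$ and
$u_i(\tau)=-\xi_\tau(\tau_i)/p_\tau$. For basic $\tau$, set $p_\tau=1$ and
define $u_i(\tau)$ as the definition of a chart requires. This is a
$\La_5$-chart with $O(L^2)$ basic types. Each exchange $\gamma$ is
orthogonal to $\one$ and to all $b_i''$, and so
$|\gamma\cdot d|=|\gamma\cdot\delta''|\le\eta+\La_4^3X/\La_4^5\le X/\La_4$.
\end{pf}

\subsection{Avoiding cancellation}

\begin{pf}[Proof of Lemma \ref{lem:cone}]
Call the vectors $f_1,\ldots,f_k$. By duality, there are $y_i\perp U$ with
$\|y_i\|_\infty\le1$ and $y_i\cdot f_i\ge\Delta$. Let
$y=\frac1k\sum\pm y_i$, with independent uniform signs. Whatever the other
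signs are, one of the two signs of $y_i$ gives $|y\cdot f_i|\ge\Delta/k$.
By symmetry, $y\cdot f_i\ge\Delta/k$ with probability at least $1/4$. Fix
$y$ for which this holds for at least $k/4$ indices, and select those
indices. If $f$ is a nonempty sum of selected vectors and $u\in U$, then
$\|f-u\|_1\ge y\cdot f\ge\Delta/k$.
\end{pf}

\subsection{Splitting the dominant vertices}

There are two possibilities in Lemma \ref{lem:top}. Either some dominant
vertices can be split with a small gap, or they behave like the centers of
stars. In the second case the gap may be very large, and we use nearly all
the leaves to pay for it.

\vspace{2mm}

\begin{pf}[Proof of Lemma \ref{lem:top}]
For $v\in V^*$, let $\theta(v)$ be the largest of the numbers
$Y,|\tau_1|/\La_6,\ldots,|\tau_s|/\La_6$ which is at most $\|r_v\|_1$.
Since $G$ is steep, this is well defined and at least $Y$. There is a set
$V^{**}\subset V^*$ of size $L^{85}$ on which $\theta(v)$ has a constant
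value $\theta$, and on which $\delta(v)$ is always below, always inside, or
always above the interval $[-\La_7\theta,\La_7\theta]$. By the definition
of $\theta$,
\begin{equation}\label{eq:room}
  |\tau_i|>\La_6\theta\quad\text{implies}\quad
  |\tau_i|>\La_6\|r_v\|_1\ \text{ for all }v\in V^{**}\,.
\end{equation}
Note also that $|S_0|\le X\le\theta/\La_7$.

\step{Case 1: $|\delta(v)|\le\La_7\theta$ on $V^{**}$.}
In this case we restrict all vectors to $V_0$ when measuring distances. Let
$U$ be the span of the $u_i$. By Lemma \ref{lem:chart}, each $v\in V^{**}$
has $\dist(a_v,U)\ge\theta/(3\La_5^2)$. Select at least $L^{85}/4$ of these
vertices by Lemma \ref{lem:cone}. By Lemma \ref{lem:pigeon} with $k=2L^7$,
they contain $L^{72}$ disjoint gadgets $\gamma$ with
$|\gamma\cdot d|\le\theta/\La_7$. Lemma \ref{lem:null} then gives a gadget
$\beta_0$ with $\ip{\beta_0}{\beta_0}\equiv0\pmod{2q}$ and
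\[
  |\beta_0\cdot d|\le\theta/\La_6\,,\qquad\dist(w_0,U)\ge\theta/\La_5^3\,.
\]

Given $S_0$, let $\cD$ be a maximal family of disjoint exchanges which
avoid $S_0$ and have $\gamma\cdot w_0\ne0$. Let $S$ be the union of $S_0$
and these exchanges. By maximality, $w_0$ is constant on $\tau\setminus S$
for each type $\tau$. Let $\lambda_i$ be its value on $\tau_i\setminus S$,
or 0 if this set is empty. If $|\tau|\ge|S|+\La_5$, then some exchange for
$\tau$ avoids $S$, since the basic types involved are at least as large as
$\tau$. This exchange is orthogonal to $w_0$, which means that
$w_0=\sum\lambda_iu_i$ on $\tau\setminus S$.

Hence $w_0-\sum\lambda_iu_i$ has at most $(\La_5+1)(|S|+\La_5)$ nonzero
entries, each of absolute value at most $2m\La_5$. It follows that
$|S|+\La_5\ge\theta/\La_5^6$, and so
$|\cD|\ge(|S|-|S_0|)/\La_5\ge2\theta/\La_6$. Every $\gamma\in\cD$ has
$|\gamma\cdot w_0|\ge1$, which gives the required inequality.

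\step{Case 2: $|\delta(v)|>\La_7\theta$ on $V^{**}$, with constant sign.}
By Lemma \ref{lem:pigeon} with $k=L^3$, the set $V^{**}$ contains $L^{72}$
disjoint gadgets orthogonal to all $b_i$. Let $\beta_0$ be the signed sum
given by Lemma \ref{lem:null}. By \eqref{eq:chart},
$\beta_0\cdot d=\beta_0\cdot\delta$. A gadget has entries of both signs, so
\begin{equation}\label{eq:margin}
  |\bar\beta_0\cdot\delta|\ge|\beta_0\cdot d|+2\La_7\theta\,.
\end{equation}

Let $S$ be the union of the supports of the residuals $r_v$, over the
vertices $v$ of $\beta_0$, and let $\rho\ge\theta$ be the largest of their
$\ell_1$ norms. On a type $\tau$, the entries of $r_v$ are multiples of
$1/p_\tau$. So its nonzero entries have absolute value between $1/\La_5$
and $2\La_5$, and in particular $|S|\le m\La_5\rho$.

For every type with $|\tau|>\La_6\theta$, divide $(\tau\cap S)\setminus S_0$
into sets of size $p_\tau$, leaving fewer than $p_\tau$ vertices over.
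Complete these sets to disjoint exchanges for $\tau$, using only vertices
outside $S\cup S_0$. There is room to do this for all such types at once,
because by \eqref{eq:room} each basic type involved has more than
$\La_6\rho\ge(\La_5+1)|S|+|S_0|$ vertices. Let $\cD$ be the resulting
family, and let $x$ be its sum.

On $S$, the vector $x$ equals 1, apart from at most
$\La_5\La_6\theta+\La_5^2+|S_0|\le2\La_5\La_6\theta$ vertices where it
equals 0. Since $x$ is orthogonal to all $u_i$, we have
$x\cdot a_v=x\cdot r_v$. By \eqref{eq:chart}, every vertex $v$ of $\beta_0$
therefore satisfies
\[
  |x\cdot a_v-\delta(v)|\le4\La_5^2\La_6\theta+2m\le\La_7\theta/m\,.
\]
Summing over $v$ and using \eqref{eq:margin}, we conclude that
\[
  \sum_{\gamma\in\cD}|\gamma\cdot w_0|\ge|x\cdot w_0|
  \ge|\beta_0\cdot d|+\La_7\theta\,,
\]
which is more than we need.
\end{pf}

\subsection{Gadgets which respond to the switches}

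\begin{pf}[Proof of Lemma \ref{lem:fine}]
We first construct gadgets which respond to a single switch. Partition $V'$
into classes according to the values of the $O(L^2)$ vectors $\one$,
$b'_1,b'_2,\ldots$ and $w_0,\ldots,w_t$, whose entries lie in
$\{0,\ldots,m\}$. Choose $W=2^{O(L^2\log L)}$ large enough to exceed $m$,
the number of classes, the factor in the first part of \eqref{eq:two}, and
the two bounds from Cramer's rule below. Every fixed power of $W$ is less
than $\La_3$. Call a class \emph{popular} if it has at least $X/W^4$
vertices.

Suppose that for some $i\ge1$, the vector $w_i$ agrees on all popular
classes with some $u\in U_i$. By Cramer's rule we may take
$\|w_i-u\|_\infty\le W$. Then $\dist(w_i,U_i)\le W(X/W^3+2\La_4)<X/m$,
contrary to \eqref{eq:switch}. So, on the popular classes,
$w_1,\ldots,w_t$ are linearly independent modulo $U_1$. By Cramer's rule
again, for each $i\ge1$ there is an integer vector indexed by the popular
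classes, of $\ell_1$ norm at most $W$, which has a positive product $D_i$
with $w_i$ and is orthogonal to all the other listed vectors. We realize it
as a gadget by taking the indicated number of vertices from each class,
with the indicated sign, and call such a gadget an \emph{$i$-unit}. By
\eqref{eq:two}, each $i$-unit $\gamma$ satisfies
\[
  |\gamma|\le\La_3\,,\quad|\gamma\cdot d|\le\La_3N\,,\quad
  \gamma\cdot w_i=D_i\le\La_3\,,\quad\gamma\cdot w_{i'}=0\ \ (i'\ne i)\,.
\]
Let $\mu=\lceil X/\La_3\rceil$. As $t\mu W\le X/W^4$, we can choose $\mu$
units for each $i$, all disjoint and covering at most $X/2$ vertices. The
required gadgets will be signed sums of these units.

For (i), let $\ell=\lfloor N^{0.01}\rfloor$, and take a list of $\ell$
unused $i$-units for each $1\le i\le200$. Choosing an initial segment of
each list and adding up gives $(\ell+1)^{200}\ge N^2$ signed sets. Their
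products with $d$ are integers of absolute value at most $200\ell\La_3N$,
so two of the products coincide. The difference of these two signed sets is
a gadget $\gamma$ with $\gamma\cdot d=0$ and
$|\gamma|\le200\ell\La_3\le N^{0.011}$. All $i$-units in $\gamma$ carry the
same sign, so $|\gamma\cdot w_i|$ is at least their number. Add $\gamma$ to
$\cC$, and repeat until, for some $i_0$, fewer than $\ell$ of the
$i_0$-units are unused. Then
$\sum_{\cC}|\gamma\cdot w_{i_0}|\ge\mu-\ell\ge X/(2\La_3)$.

For (ii), let $i=199+2j$. There are a number $\alpha$ with
$|\alpha|\le\La_3N$ and at least $N^{0.48}$ of the $i$-units for which
$|\gamma\cdot d-\alpha|\le N^{0.5}$. Choose $\alpha'$ and a family of
$(i+1)$-units in the same way. By the pigeonhole principle, there are
integers $k,k'$, not both zero, with $|k|,|k'|\le N^{0.3}$ and
$|k\alpha+k'\alpha'|\le3\La_3N^{0.7}$. After dividing by their greatest
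common divisor, we may assume that they are coprime. Form a gadget from
$|k|$ of the chosen $i$-units, with the sign of $k$, and $|k'|$ of the
chosen $(i+1)$-units, with the sign of $k'$. We can form at least
$N^{0.17}$ disjoint gadgets of this kind, and they make up $\cB_j$. Each
has size at most $N^{0.31}$, and
$|\gamma\cdot d|\le3\La_3N^{0.7}+2N^{0.8}\le3N^{0.8}$. Its products with
$w_i$ and $w_{i+1}$ are $kD_i$ and $k'D_{i+1}$, whose greatest common
divisor divides $D_iD_{i+1}\le\La_3^2$.
\end{pf}

\section{Analysis of the construction}\label{sec:lower}

As in the example of Caro and Yuster \cite{CY}, we use
$\Theta(\log\log n)$ classes whose sizes grow doubly exponentially. We join
them according to a projective plane. This turns the single equation
$e(A)=e(B)$ into many independent congruences modulo a prime $p$, each of
which forces $\Omega(\log p)$ deletions. We need the coin-weighing theorem
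of Erd\H{o}s and R\'enyi \cite{ER}: for every $w\ge2$ there is a $0/1$
matrix with $w$ columns and $O(w/\log w)$ rows, in which different sets of
columns have different sums.

\vspace{2mm}

\begin{pf}[Proof of Theorem \ref{thm:lower}]
By Bertrand's postulate, there is a prime $p$ such that $h=p^2+p+1$ and
$k=2h$ satisfy $L/10\le k\le L/2$. Let $\Pi$ be the point-line incidence
matrix of a projective plane of order $p$. Then $\Pi^T\Pi=pI+J$, where $J$
is the all-ones matrix. Put
\[
  \Gamma=\begin{pmatrix}I&\Pi\\ \Pi^T&0\end{pmatrix}.
\]
The Schur complement $-\Pi^T\Pi$ is negative definite, so every leading
principal minor of $\Gamma$ is nonzero.

Next, place as many copies as possible of a coin-weighing matrix with $p-1$
columns in disjoint rows and columns, using at most $h-1$ rows, and fill
the remaining entries with zeros. This gives an $h\times s$ matrix $D$ with
$s=\Omega(k\log k)$ and $s\le k^2$. Its last row is zero, its row sums are
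less than $p$, and $Dy\ne0$ for all nonzero $y\in\{-1,0,1\}^s$.

The graph $G$ has classes $V_1,\ldots,V_k$ and an independent set $S$ of
size $s$, indexed by the columns of $D$. Distinct vertices in $V_i$ and
$V_j$ are adjacent if $\Gamma_{ij}=1$, where we allow $i=j$. A vertex
$v\in S$ is adjacent to all of $V_{h+i}$ if $D_{iv}=1$, and there are no
other edges. To specify the sizes $n_i=|V_i|$, put $n_{k+1}=k^{4k}$ and
$n_i=n_{i+1}^3$ for $2\le i\le k$, and place all remaining vertices in
$V_1$. Since $3^k\cdot4k\log k=o(\log n)$, we have $n_1\ge n_2^3$.

Suppose that a signed set $x$ with $\ip xx=0$ misses fewer than $s$
vertices. Its restriction $y$ to $S$ is nonzero. Let $\xi_i$ be the sum of
$x$ over $V_i$, let $n_i'\ge n_i/2$ be the number of its vertices in $V_i$,
and let $\zeta=\Gamma\xi+(0,Dy)\in\mathbb Z^k$. For $v\in V_i$ we have
$(Mx)(v)=\zeta_i-\Gamma_{ii}x(v)$, and for $v\in S$ we have
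$|(Mx)(v)|\le k\|\xi\|_\infty$. The sum of $(Mx)(v)$ over the support of
$x$ is $\ip xx=0$, so
\begin{equation}\label{eq:levels}
  \Big|\sum_in_i'\zeta_i\Big|\le(s+1)k\|\xi\|_\infty\le2k^3\|\xi\|_\infty\,.
\end{equation}

We claim that $\zeta=0$. If not, let $\zeta_j$ be its first nonzero entry.
In each of the first $j$ equations defining $\zeta$, the terms involving
$\xi_{j+1},\ldots,\xi_k$ and $y$ contribute at most $2n_{j+1}$ in absolute
value. Solving these equations for $\xi_1,\ldots,\xi_j$ by Cramer's rule
shows that $\|\xi\|_\infty\le\Delta$, where $\Delta=3k!\,n_{j+1}|\zeta_j|$.
Hence $\|\zeta\|_\infty\le2k\Delta$, and \eqref{eq:levels} gives
\[
  \tfrac12n_j|\zeta_j|\le2n_{j+1}\cdot2k\Delta+2k^3\Delta
  \le15k\cdot k!\,n_{j+1}^2|\zeta_j|\,.
\]
This is impossible, as $n_j\ge n_{j+1}^3$ and $n_{j+1}\ge k^{4k}$.

Write $\xi=(\xi',\xi'')$ with $\xi',\xi''\in\mathbb Z^h$. The equation
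$\zeta=0$ says that $\xi'=-\Pi\xi''$ and $Dy=-\Pi^T\xi'=(pI+J)\xi''$. So
all entries of $Dy$ are congruent modulo $p$. The last entry is zero, and
each has absolute value less than $p$. Therefore $Dy=0$, a contradiction.
We conclude that $z(G)\ge s=\Omega(L\log L)$.
\end{pf}

\section{Concluding remarks}

We have shown that
\[
  c\log\log n\cdot\log\log\log n\le z(n)\le(\log\log n)^C\,,
\]
and the exact order remains open. The two bounds have a common source. A
graph can have about $\log\log n$ widely separated scales, and each imposes
its own linear condition on a perfectly balanced bisection. The counting in
Lemma \ref{lem:pigeon} shows that $k$ linear conditions with coefficients
in $\{0,1\}$ can be met after $O(k\log k)$ deletions, and the graph in
Section \ref{sec:lower} needs this many. It is therefore natural to ask
whether Theorem \ref{thm:lower} is tight up to a constant factor.

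The exponent $C$ can certainly be lowered by a more careful choice of
parameters. Bringing it close to 1 seems to require a new idea, since Lemma
\ref{lem:null} spends a number of deletions which is polynomial in the
modulus, while the construction forces only a logarithmic number for each
congruence.

\end{document}
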